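\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lis}{lis}

\begin{document}

\title{Permuted kernels, matrix loci, and Gr\"obner complexity}
\author{Claude}
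\date{Autonomous unpublished manuscript}

\begin{abstract}
The Permuted Kernel Problem asks for a permutation matrix $X$ with $AXv=b$. Let $A$ be a uniformly random $m\times n$ matrix over a prime field of size at least $n$, where $m\le(1-\eps)n$, and let $v$ have distinct entries. We prove that, with high probability, every Gr\"obner basis computation which solves the natural polynomial system for this problem reaches degree $\Omega(n)$ and uses $n^{\Omega(n)}$ monomials. Both bounds are optimal up to the implied constants, and no semi-regularity hypothesis is assumed. Up to a degree linear in $n$, the Hilbert series of the system is $(1-t)^m$ times the reversed generating function of permutations by longest increasing subsequence. Slightly weaker lower bounds hold in small characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$. An instance of the \emph{Permuted Kernel Problem} (PKP) consists of a matrix $A\in\FF_q^{m\times n}$ and vectors $v\in\FF_q^n$, $b\in\FF_q^m$. The task is to find a permutation matrix $X$ with $AXv=b$. Shamir \cite{Shamir} introduced the problem with $q$ prime and $b=0$. Its presumed hardness for random $A$ with $q^m\approx n!$ underlies several post-quantum signature schemes. We study the following encoding.

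\begin{defn}
Let $X=(x_{i,j})$ be an $n\times n$ matrix of variables. The system $\PP(A,v,b)$ consists of
\begin{itemize}
\item the \emph{permutation equations}: all $x_{i,j}^2-x_{i,j}$, all products of two distinct variables in a common row or column, and all row and column sums minus $1$;
\item the $m$ entries of $AXv-b$.
\end{itemize}
\end{defn}

Prompted by Briaud and \O ygarden, Rhoades \cite{Rhoades} analyzed the permutation equations on their own. He showed that their top-degree forms define a ring $R_n$ with Hilbert series $\sum_{w\in\symm_n}t^{n-\lis(w)}$, where $\lis(w)$ is the length of a longest increasing subsequence of $w$. The question that motivated his paper was how hard the full system is for Gr\"obner methods, and he left it open \cite[\S5]{Rhoades}. We answer it here.

We measure difficulty in the polynomial calculus of Clegg, Edmonds, and Impagliazzo \cite{CEI}. A \emph{derivation} is a list of polynomials, called \emph{lines}. Each line is an input polynomial, a linear combination of earlier lines, or a variable times an earlier line. The \emph{degree} of a derivation is the largest degree of a line, and its \emph{size} is the number of distinct monomials in it. A run of Buchberger's algorithm, $F_4$, $F_5$, or XL gives a derivation, whatever term order and selection strategy are used.

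Fix $\eps>0$, let $q\ge n$ be prime, and let $m\le(1-\eps)n$. When $q^m\approx n!$, such an $\eps$ exists as soon as $q\geq n^{1+\delta}$ for a fixed $\delta>0$. We prove (Corollary~\ref{prime}) that all but an exponentially small fraction of matrices $A$ have the following property. For every $v$ with distinct entries and every $b$, a derivation of the value of even one coordinate of $Xv$ has
\begin{equation}
\text{degree }\ \Omega(n)\qquad\text{and}\qquad\text{size }\ n^{\Omega(n)}.
\end{equation}
Since $v$ and $b$ may depend on $A$, this includes instances with a planted solution. Gr\"obner methods applied to $\PP(A,v,b)$ can therefore improve on exhaustive search by at most a constant factor in the exponent. For $q=2^s=n^{O(1)}$ and $m\le(\frac12-\eps)n$ we obtain degree $\Omega(n/(\log n\log\log n))$ for most $v$ (Theorem~\ref{hardness}).

We also determine what happens in low degree. Let $\ell_1,\dots,\ell_m$ be the entries of $AXv$. In the prime field setting above we prove (Theorem~\ref{hilbert}) that, with high probability,
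\begin{equation}\label{series}
\Hilb\bigl(R_n/(\ell_1,\dots,\ell_m);t\bigr)\equiv(1-t)^m\sum_{w\in\symm_n}t^{\,n-\lis(w)}\pmod{t^{D+1}}
\end{equation}
for some $D=\Omega(n)$, and that no degree fall occurs up to degree $D$.

Formulas like \eqref{series} are usually deduced from an unproved \emph{semi-regularity} assumption \cite{BFS}. This is done for learning with errors (LWE) in \cite{ACFP} and for regular syndrome decoding in \cite{BO}. A direct genericity argument does not suffice, because the relevant determinants have exponential degree while $q$ is small. For a relaxed form of PKP, D'Alconzo, Gangemi, Romano, and Romeo \cite{DGRR} give heuristic upper estimates of the solving degree. Kothari, Metger, O'Donnell, Shutty, and Wu \cite{KMOSW} prove upper bounds for binary-error LWE over $\FF_3$ with many samples.

Linear degree lower bounds are known for the pigeonhole principle \cite{Razborov}, for one subset sum equation over the reals \cite{IPS}, and for sparse expanding systems of sufficiently nonlinear constraints \cite{AR}. Part \cite{Part} points out that the last criterion excludes linear equations over the ground field, and asks for a criterion that covers them. In characteristic $3$, Yu \cite{Yu} computes certain annihilators in the squarefree algebra for spaces of linear forms with large supports. We know of no earlier degree lower bound for random PKP. Our method also gives a linear lower bound for dense random linear systems in $0/1$ variables (Corollary~\ref{decoding}).

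The proof has three parts. First we construct one system of linear forms with no unexpected low-degree syzygies. This uses closures in an expanding hypergraph, an idea of Alekhnovich and Razborov \cite{AR}. Next we show that one example forces most systems to behave in the same way. The point is that a random column is, on average, at least as good as a generic column which is erased with probability $1/q$. This rests on the multiplicity bound of \cite{DKSS}; symbolic and random ranks are also compared in \cite{KMOSW}. Finally we transfer these facts to permutation matrices.

{\bf Section~\ref{background}} collects the facts we need about orbit harmonics and degree falls. {\bf Section~\ref{random}} treats random linear forms. The Hilbert series is computed in {\bf Section~\ref{hilbert-section}}, and the lower bounds are proved in {\bf Section~\ref{size-section}}. {\bf Section~\ref{conclusion}} discusses what remains open.

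\section{Background}\label{background}

All fields have characteristic $p>0$, and logarithms are natural. We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. The letter $D$ always denotes a positive integer.

\subsection{Orbit harmonics}
Let $Z$ be a nonempty set of $0/1$ vectors. Write $F_d$ for the space of functions $Z\to\FF$ given by polynomials of degree at most $d$, with $F_{-1}=0$. The \emph{orbit harmonics ring} of $Z$ is $R(Z)=\bigoplus_dF_d/F_{d-1}$. Each variable squares to zero in $R(Z)$, so the $p$th power of each linear form vanishes.

\begin{theorem}[{Rhoades \cite[Thm.~3.12, Cor.~3.13]{Rhoades}}]\label{rhoades}
Over any field, the orbit harmonics ring $R_n$ of the $n\times n$ permutation matrices is the quotient of $\FF[X]$ by the top-degree forms of the permutation equations. Its Hilbert series is $\sum_{w\in\symm_n}t^{n-\lis(w)}$.
\end{theorem}

By induction on $d$, it follows that a polynomial of degree $d$ which vanishes on all permutation matrices is a linear combination of monomial multiples of the permutation equations, each of degree at most $d$.

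Our second locus is $\{0,e_1,\dots,e_h\}^n\subseteq(\FF^h)^n$. The monomials with at most one variable from each of the $n$ blocks form a basis of its functions, and every monomial reduces to one of these or to zero. Its orbit harmonics ring is therefore
\[
E_n(W):=(\FF\oplus W)^{\otimes n},
\]
where $W$ is an $h$-dimensional space in degree $1$ with $W\cdot W=0$. The degree $1$ part of $E_n(W)$ is $\FF^n\otimes W$.

\subsection{Freeness in low degree}
For a finite-dimensional space $V$, let $T(V)=\Sym(V)/(\lambda^p:\lambda\in V)$. Then $T(V\oplus V')=T(V)\otimes T(V')$, and $T(V)$ agrees with $\Sym(V)$ in degrees below $p$. A linear map $V\to R(Z)_1$ makes $R(Z)$ a graded $T(V)$-module.

\begin{defn}
A nonnegatively graded $T(V)$-module $N$ is \emph{$D$-free over $V$} if $\Tor_1^{T(V)}(N,\FF)$ vanishes in degrees at most $D$.
\end{defn}

Equivalently, for any graded complement $G$ of $VN$ in $N$, the surjection $T(V)\otimes G\to N$ is bijective in degrees at most $D$. This property passes to subspaces of $V$ and is unaffected by field extension.

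\subsection{Degree falls}
The next lemma connects freeness with derivations.

\begin{lemma}\label{falls}
Let $f_1,\dots,f_M\in F_1$ and put $U_d=\sum_rf_rF_{d-1}$. Suppose that $R(Z)$ is $D$-free over $\FF^M$, where $e_r$ acts by the class of $f_r$. Suppose also that either $D<p$ or all $f_r$ take values in $\FF_p$.
\begin{enumerate}
\item For $0\le d\le D$ we have $U_D\cap F_d=U_d$.
\item In a derivation, substitute elements of $F_1$ for the variables so that every input becomes an element of $U_1$. Assume that the derivation has degree at most $D$, or that all its lines become elements of $F_{D-1}$. Then every line of degree $d\le D$ becomes an element of $U_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a homogeneous basis of the complement $G$ to functions $g$. For $d\le D$, the products $f^\alpha g$ with $0\le\alpha_r<p$ and $|\alpha|+\deg g\le d$ form a basis of $F_d$. Multiplying a basis element of $F_{d-1}$ by $f_r$ gives a basis element of $F_d$ with $\alpha\ne0$. Indeed, an exponent $p$ can arise only when $D\ge p$, and then $f_r^p=f_r$. Hence $U_d$ is the span of the basis elements of $F_d$ with $\alpha\neq0$, which proves (1).

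In (2), any line that gets multiplied by a variable lies in $F_{D-1}$. If it lies in $U_D$, then it lies in $U_{D-1}$ by (1), so the product lies in $U_D$. By induction all lines lie in $U_D$, and we apply (1) again.
\end{proof}

\section{Random linear forms}\label{random}

For $1\le k\le n$ put
\[
\Delta(n,k)=\frac{k^2}{n\log(2n/k)}.
\]
This quantity increases with $k$ and decreases with $n$.

\subsection{One free system}
We begin with a hypergraph having $k$ vertices and $n$ edges.

\begin{lemma}\label{expander}
There is an absolute constant $c_0>0$ with the following property. If $D\le c_0\Delta(n,k)$, then there are an integer $1\le r\le n$ and sets $\Gamma_1,\dots,\Gamma_n\subseteq[k]$ of size at most $5$ such that
\begin{enumerate}
\item for $1\le j\le r$, any $j$ of the sets cover more than $3j$ vertices, and
\item any $r$ of the sets cover more than $3r+D$ vertices.
\end{enumerate}
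\end{lemma}

\begin{proof}
Put $\theta=k/(1000n)$, $\eta=1/\log(e/\theta)$, and $r=\lfloor\theta k/(5e)\rfloor$. Since $D\geq 1$, we have $\eta r>D$ if $c_0$ is small enough. Form each $\Gamma_i$ from five independent uniform draws from $[k]$. If $j\le r$ of the sets cover fewer than $(3+\eta)j$ vertices, then more than $(2-\eta)j$ of their $5j$ draws repeat an earlier one of these draws. The probability that this happens for some family is at most
\[
\sum_{j=1}^r\binom nj2^{5j}\Bigl(\frac{5j}k\Bigr)^{(2-\eta)j}
\le\sum_{j=1}^r\Bigl[\frac{160en}{k}\Bigl(\frac{5j}k\Bigr)^{1-\eta}\Bigr]^j.
\]
As $(5j/k)^{1-\eta}\le(\theta/e)^{1-\eta}=\theta$, each bracket is less than $1/2$. So for some outcome, any $j\le r$ of the sets cover at least $(3+\eta)j$ vertices.
\end{proof}

\begin{proposition}\label{example}
Let $1\le m<n$ and $D\le c_0\Delta(n,n-m)$. There is an $m$-dimensional subspace $P\subseteq\FF^n$ such that $E_n(W)$ is $D$-free over $P\otimes W$ for every $W$.
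\end{proposition}

\begin{proof}
Apply Lemma~\ref{expander} with $k=n-m$. Let $P$ be the kernel of the map $\FF^n\to\FF^k$ sending $e_i$ to $\sum_{a\in\Gamma_i}e_a$. We have $\dim P\ge m$, so it suffices to prove freeness for this $P$.

\emph{Step 1: a complex computing $\Tor$.} Let $T(W)\otimes\Theta$ be the minimal graded free resolution of $\FF\oplus W$ over $T(W)$. Here $\Theta_0=\FF\cdot1$, and $\Theta_j$ lies in internal degrees at least $2$ for $j>0$. The $n$th tensor power is a free resolution of $E_n(W)$ over $T(\FF^n\otimes W)$, and hence over $T(P\otimes W)$. Thus the relevant $\Tor$ groups are the homology of $T((\FF^n/P)\otimes W)\otimes\Theta^{\otimes n}$. Since $T(\FF^k\otimes W)$ is free over $T((\FF^n/P)\otimes W)$, this complex is a direct summand of
\[
\CC=T(\FF^k\otimes W)\otimes\Theta^{\otimes n}=T(W)^{\otimes k}\otimes\Theta^{\otimes n}.
\]
In the differential of the $i$th copy of $\Theta$, an element $w\in W$ acts as $\sum_{a\in\Gamma_i}e_a\otimes w$.

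We show that $\CC$ has no higher homology in internal degrees at most $D$. For this we may pass to the associated graded complex of any filtration that is finite in each internal degree. We do so three times.

\emph{Step 2: closures.} The complex $\CC$ has a basis of tensors $\xi=\bigotimes_a\mu_a\otimes\bigotimes_i\vartheta_i$, where the $\mu_a$ are monomials and the $\vartheta_i$ belong to a bihomogeneous basis of $\Theta$. Put $I=\{a:\mu_a\ne1\}$ and $J=\{i:\vartheta_i\ne1\}$, so that $|I|+2|J|\le\deg\xi$. Call a set of vertices \emph{closed} if it contains every edge that it meets in at least two vertices. The \emph{closure} of $\xi$ is the smallest closed set containing $I\cup\bigcup_{i\in J}\Gamma_i$.

The differential never enlarges the closure. Filtering by the size of the closure gives $\bigoplus_C\CC_C$, where $\CC_C$ has as a basis the tensors with closure exactly $C$. Fix a set $C$ which is the closure of some $\xi$ of degree at most $D$. It suffices to show that $\CC_C$ has no higher homology.

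List the edges indexed by $J$. Then repeatedly list a new edge having at least two vertices in the union of $I$ and the edges already listed. This process lists exactly the edges contained in $C$. The first $j$ listed edges cover at most $|I|+2|J|+3j\le D+3j$ vertices. By Lemma~\ref{expander}(2), the set $C$ contains fewer than $r$ edges.

Any $j\geq 1$ of these edges cover more than $3j$ vertices with at most $5j$ incidences, so more than $j$ vertices are covered exactly once. Some edge contains two such vertices. Removing such edges one at a time, we may renumber so that the edges in $C$ are $\Gamma_1,\dots,\Gamma_l$ and each $\Gamma_i$ has two vertices $a_i,b_i$ outside $\Gamma_1\cup\dots\cup\Gamma_{i-1}$.

\emph{Step 3: separating the edges.} Put $\omega(a_i)=\omega(b_i)=i$, and put $\omega(a)=0$ for all other vertices. Then $a_i$ and $b_i$ are the only vertices of $\Gamma_i$ of largest weight. Give a basis tensor of $\CC_C$ the weight
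\[
\sum_a\omega(a)\deg\mu_a+\sum_{i\le l}i\deg\vartheta_i,
\]
where $\deg$ is internal degree. The differential does not increase weight. Its weight-preserving part is obtained by replacing each $\Gamma_i$ with $\{a_i,b_i\}$, and these pairs are disjoint. We pass to this differential.

Call $i\le l$ \emph{active} in a basis tensor if $\vartheta_i\ne1$, or if both $\mu_{a_i}\ne1$ and $\mu_{b_i}\ne1$. The new differential never enlarges the active set, so we may also filter by its size.

Now fix an active set $S$, and fix all $\mu_a$ with $a\in C\setminus\bigcup_{i\in S}\{a_i,b_i\}$. All tensors with these data have the same closure. It is the smallest closed set containing the edges $\Gamma_i$ for $i\in S$ and the vertices whose fixed monomial is not $1$. So either all or none of these tensors belong to $\CC_C$. The final associated graded complex is therefore a direct sum of complexes $(\BB/\BB')^{\otimes S}$, shifted in internal degree. Here
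\[
\BB=T(W\oplus W)\otimes\Theta
\]
is the complex of one edge with two vertices, and $\BB'=T(W)\otimes1+1\otimes T(W)$ sits in homological degree $0$.

\emph{Step 4: one edge.} By the K\"unneth formula, it remains to show that $\BB/\BB'$ has no higher homology. Write $x_j,y_j$ for the variables at the two vertices, and let $\mathfrak a$ be the ideal generated by all $x_j+y_j$. The algebra $T(W\oplus W)$ is free over the diagonal copy of $T(W)$, so $\BB$ is a resolution of $T(W\oplus W)/\mathfrak a^2$. We must show that $\BB'\cap\mathfrak a^2=0$.

Suppose that $f(x)+g(y)\in\mathfrak a^2$. The derivation $\partial/\partial x_j$ is well defined on $T(W\oplus W)$ and maps $\mathfrak a^2$ into $\mathfrak a$. Thus $\partial f/\partial x_j\in\mathfrak a$, and setting $y=-x$ gives $\partial f/\partial x_j=0$. All exponents are less than $p$, so $f$ is constant. Likewise $g$ is constant, and the only constant in $\mathfrak a^2$ is zero.
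\end{proof}

\subsection{From one system to most systems}
Given $\phi=(\phi_1,\dots,\phi_n)\in\Hom(V,W)^n$, let $\lambda\in V$ act on $E_n(W)$ as $\sum_ie_i\otimes\phi_i(\lambda)$. Put
\[
u(\phi)=\dim\Tor_1^{T(V)}(E_n(W),\FF)_{\le D},
\]
and call $\phi$ \emph{$D$-free} if $u(\phi)=0$.

We compute $\Tor$ by tensoring $E_n(W)$ with the minimal resolution of $\FF$. The terms of the resulting complex do not depend on $\phi$, and its differentials are polynomial in $\phi$. So the $D$-free tuples form a Zariski open set. The term in homological degree $1$ is $V\otimes E_n(W)$, whence
\begin{equation}\label{crude}
u(\phi)\le\dim V\cdot\dim E_n(W)_{<D}.
\end{equation}

\begin{lemma}\label{linear}
Fix $\phi_2,\dots,\phi_n$. There is a matrix $\partial(\phi_1)$ whose entries are linear in $\phi_1$ such that
\[
u(\phi_1,\phi_2,\dots,\phi_n)=u(0,\phi_2,\dots,\phi_n)-\rank\partial(\phi_1).
\]
Moreover, a tuple with a $D$-free subtuple is $D$-free.
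\end{lemma}

\begin{proof}
In the exact sequence $0\to W\otimes E_{n-1}(W)\to E_n(W)\to E_{n-1}(W)\to0$, the two outer modules do not depend on $\phi_1$. Since $W\cdot W=0$ in the first factor, every element of $T(V)$ acts on the middle module by a block triangular matrix whose off-diagonal block is linear in $\phi_1$. The connecting maps $\Tor_2\to\Tor_1$ and $\Tor_1\to\Tor_0$ are therefore linear in $\phi_1$. Let $\partial(\phi_1)$ be their direct sum in degrees at most $D$. The formula follows from the long exact sequence.

If $\phi_1=0$, then $E_n(W)$ is a direct sum of copies of $E_{n-1}(W)$ with degrees raised by $0$ or $1$. So $u(\phi_2,\dots,\phi_n)=0$ implies $u(0,\phi_2,\dots,\phi_n)=0$, and then $u(\phi)=0$.
\end{proof}

We use the multiplicity bound of Dvir, Kopparty, Saraf, and Sudan \cite{DKSS}. If $f$ is a nonzero polynomial of degree at most $\rho$ in $N$ variables over a field, and $S$ is a finite nonempty subset of that field, then the average order of vanishing of $f$ on $S^N$ is at most $\rho/|S|$.

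\begin{proposition}\label{erasure}
Let $\FF$ be finite, let $\XX\subseteq\Hom(V,W)$ be an affine subspace, and let $\overline\XX$ be its extension to $\overline\FF$. Suppose that $\overline\XX^{\,n_0}$ contains a $D$-free tuple, where $n_0\le n$. Then a uniformly random $\phi\in\XX^n$ fails to be $D$-free with probability at most
\[
\dim V\cdot\dim E_n(W)_{<D}\cdot\Pr\bigl[\mathrm{Bin}(n,1/|\FF|)>n-n_0\bigr].
\]
\end{proposition}

\begin{proof}
Finitely many nonempty open subsets of the affine space $\overline\XX^{\,n}$ have a common point. So there is a tuple $\psi\in\overline\XX^{\,n}$ all of whose $n_0$-term subtuples are $D$-free.

Fix arbitrary $\phi_2,\dots,\phi_n$ over $\overline\FF$, and let $\rho=\rank\partial(\psi_1)$. Choose a $\rho\times\rho$ minor of $\partial$ which is nonzero at $\psi_1$. In affine coordinates on $\XX$, this minor is a nonzero polynomial of degree at most $\rho$. At a point $\phi_1$ it vanishes to order at least $\rho-\rank\partial(\phi_1)$. For uniform $\phi_1\in\XX$, the multiplicity bound gives $\mathbb E\rank\partial(\phi_1)\ge(1-1/|\FF|)\rho$. By Lemma~\ref{linear},
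\[
\mathbb E\,u(\phi_1,\phi_2,\dots,\phi_n)\le\Bigl(1-\frac1{|\FF|}\Bigr)u(\psi_1,\phi_2,\dots,\phi_n)+\frac1{|\FF|}\,u(0,\phi_2,\dots,\phi_n).
\]
Apply this inequality in each coordinate in turn, conditioning on the others. We get $\mathbb E\,u(\phi)\le\mathbb E\,u(\psi')$, where $\psi'$ is obtained from $\psi$ by replacing each entry with $0$ independently with probability $1/|\FF|$. If at most $n-n_0$ entries are replaced, then $u(\psi')=0$ by Lemma~\ref{linear}. The result follows from \eqref{crude} and $\Pr[u(\phi)\ge1]\le\mathbb E\,u(\phi)$.
\end{proof}

In the next theorem, a star denotes the dual over $\FF_p$.

\begin{theorem}\label{blocks}
For each $\eps>0$ there is $c>0$ with the following property. Let $Y$ be an $\FF_q$-space of dimension $g\ge1$, and put $h=\dim_{\FF_p}Y$. Suppose that
\[
1\le m\le(1-1/p-\eps)gL\qquad\text{and}\qquad D\le cL/\log(2h).
\]
Let $\alpha:Y^L\to\FF_q^m$ be a uniformly random $\FF_q$-linear map. With probability at least $1-e^{-\eps^2L/4}$, the algebra $E_L(Y^*)$ is $D$-free over $(\FF_q^m)^*$, acting through $\alpha^*$.
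\end{theorem}

\begin{proof}
Since $D\ge1$, taking $c$ small forces $L$ to be large. Put $m'=\lceil m/g\rceil$ and $L_0=\lfloor(1-1/p-\eps/2)L\rfloor$. Then $L_0-m'\ge\eps L/3$, so $D\le c_0\Delta(L_0,L_0-m')$ for small $c$. Let $A_0$ be an $m'\times L_0$ matrix over $\FF_p$ whose row space $P$ is given by Proposition~\ref{example}. Compose $A_0\otimes\mathrm{id}_Y:Y^{L_0}\to Y^{m'}$ with an $\FF_q$-linear surjection onto $\FF_q^m$. The composite is $\FF_q$-linear, and its dual embeds $(\FF_q^m)^*$ in $P\otimes Y^*$. It therefore defines a $D$-free $L_0$-tuple.

Apply Proposition~\ref{erasure} over $\FF_p$, taking for $\XX$ the duals of the $\FF_q$-linear maps $Y\to\FF_q^m$. By Hoeffding's inequality, the binomial tail is at most $e^{-\eps^2L/2}$. Each of the two dimension factors is at most $\sum_{d\le D}\binom{hL}d\le(ehL/D)^D$. The logarithm of their product is thus at most
\[
\frac{2cL}{\log(2h)}\log\frac{eh\log(2h)}c=O\bigl(c\log(1/c)\bigr)L,
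\]
with an absolute implied constant. This is less than $\eps^2L/4$ for small $c$.
\end{proof}

Taking $q=p$ and applying Lemma~\ref{falls}, in which $U_0=0$, gives the following.

\begin{corollary}\label{decoding}
Let $1\le m\le(1-1/p-\eps)hn$ and $D\le cn/\log(2h)$, with $c$ as above. Choose $m$ independent uniformly random linear forms $\ell_r$ on $(\FF_p^h)^n$. With probability at least $1-e^{-\eps^2n/4}$,
\[
\Hilb\bigl(E_n(\FF_p^h)/(\ell_1,\dots,\ell_m);t\bigr)\equiv(1+ht)^n\Bigl(\frac{1-t}{1-t^p}\Bigr)^m\pmod{t^{D+1}},
\]
and for no $b$ is there a derivation of $1$ of degree at most $D$ from the $\ell_r-b_r$ and the polynomials vanishing on $\{0,e_1,\dots,e_h\}^n$.
\end{corollary}

For $h=1$ these are linear systems in $0/1$ variables, the syndrome form of binary-error LWE. For $p=2$ they are instances of binary regular syndrome decoding, and the corollary proves the series predicted in \cite{BO} within the stated range.

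\section{Hilbert series}\label{hilbert-section}

The ring $R_n$ is not a tensor power, so the last section does not apply to it directly. We pass through multilinear components, where rows and columns can be handled separately.

\subsection{Regular subspaces}
Grade $E_n(\FF^d)$ by $\mathbb Z^d$, placing $e_i\otimes e_j$ in degree $e_j$. For $S\subseteq[n]$, let $E_S(\FF^d)$ be its quotient by all $e_i\otimes e_j$ with $i\notin S$. For $J\subseteq[d]$, let $I_J(S)$ be the component of $E_S(\FF^d)$ in degree $\sum_{j\in J}e_j$. It has a basis indexed by the injections $J\to S$.

Given a subspace $P\subseteq\FF^n$, let $\KK_d(S)$ be the degree $(1,\dots,1)$ part of the Koszul complex of $P\otimes\FF^d$ acting on $E_S(\FF^d)$. Its terms are
\[
\KK_d(S)_j=\bigoplus_{J\subseteq[d],\ |J|=j}P^{\otimes J}\otimes I_{[d]\setminus J}(S).
\]
For $S'\subseteq S$ there is a quotient map $\KK_d(S)\to\KK_d(S')$, which we call restriction.

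\begin{defn}
The subspace $P$ is \emph{$D$-regular} if $H_1(\KK_d([n]))=0$ for all $d\le D$.
\end{defn}

Equivalently, for any multigraded complement $G$ of $(P\otimes\FF^D)E_n(\FF^D)$, the map
\begin{equation}\label{squarefree}
\Sym(P\otimes\FF^D)\otimes G\longrightarrow E_n(\FF^D)
\end{equation}
is bijective in all multidegrees in $\{0,1\}^D$. In particular, $P$ is $D$-regular if $D<p$ and $E_n(\FF^D)$ is $D$-free over $P\otimes\FF^D$. This criterion will handle the matrix $A$. The vector $v$ needs no randomness.

\begin{lemma}\label{vector}
If $v\in\FF^n$ has distinct entries and $D\le n/4$, then $P=\langle\one,v\rangle$ is $D$-regular.
\end{lemma}

\begin{proof}
We prove by induction on $d$ that
\begin{equation}\label{vanishing}
H_j(\KK_d(S))=0\qquad\text{whenever $j\ge1$ and $|S|+2j\ge4d+2$.}
\end{equation}
This is clear for $d=0$. For $d\geq 1$, separating the terms according to whether $d\in J$ gives an exact sequence
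\begin{multline*}
\bigoplus_{i\in S}H_j(\KK_{d-1}(S\setminus i))\to H_j(\KK_d(S))\to P\otimes H_{j-1}(\KK_{d-1}(S))\\
\xrightarrow{\ \delta\ }\bigoplus_{i\in S}H_{j-1}(\KK_{d-1}(S\setminus i)),
\end{multline*}
where $\delta(y\otimes z)=(y_i\,z|_{S\setminus i})_i$ up to a global sign. By induction the first term vanishes, and so does the third if $j\ge2$. It remains to show that $\delta$ is injective when $j=1$ and $|S|\ge4d$.

Choose disjoint pairs $\pi_1,\dots,\pi_d\subseteq S$. Suppose that $\delta(\one\otimes z+v\otimes z')=0$. The two entries of $v$ on a pair $\pi_a$ are distinct, so both $z$ and $z'$ restrict to zero on $S\setminus\pi_a$. Consider the \v Cech sequence of complexes
\[
0\to\KK_{d-1}(S)\to C^0\to C^1\to\cdots,\qquad
C^r=\bigoplus_{U\subseteq[d],\ |U|=r+1}\KK_{d-1}\Bigl(S\setminus\bigcup_{a\in U}\pi_a\Bigr).
\]
An injection with at most $d-1$ values misses some pair. It contributes the augmented cochain complex of the nonempty simplex on the pairs that it misses. Hence the sequence is exact.

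For $r\ge1$ we have $H_r(C^r)=0$ by induction, since $|S|-2(r+1)+2r\ge4(d-1)+2$. Put $N^r=\ker(C^r\to C^{r+1})$. The sequences $0\to N^r\to C^r\to N^{r+1}\to0$ show, by descending induction, that $H_r(N^r)=0$ for $r\ge1$. In particular $H_1(N^1)=0$, so $H_0(\KK_{d-1}(S))\to H_0(C^0)$ is injective. Therefore $z=z'=0$.
\end{proof}

\subsection{Combining rows and columns}
Identify $x_{i,j}$ with $e_i\otimes e_j\in\FF^n\otimes\FF^n$.

\begin{proposition}\label{transfer}
Let $D<p$, and let $\langle\one\rangle\oplus P$ and $\langle\one\rangle\oplus Q$ be $D$-regular subspaces of $\FF^n$. Then $R_n$ is $D$-free over $P\otimes Q$.
\end{proposition}

\begin{proof}
For $J\subseteq[D]$, let $K_J$ be the component of $E_n(\FF^D)/(\one\otimes\FF^D)$ in degree $\sum_{j\in J}e_j$. This is the quotient of $(\FF^n)^{\otimes J}$ by the basis tensors with a repeated index and the pure tensors with a factor $\one$.

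The space $\FF[X]_d$ is the space of $\symm_d$-coinvariants of $(\FF^n)^{\otimes d}\otimes(\FF^n)^{\otimes d}$. Imposing the relations of $K_{[d]}$ on the first factor kills the monomials of degree at least $2$ in some row, together with the multiples of the column sums. Imposing them on the second factor kills the transposed relations. By Theorem~\ref{rhoades},
\begin{equation}\label{coinvariants}
(R_n)_d=(K_{[d]}\otimes K_{[d]})_{\symm_d}\qquad(d\le D).
\end{equation}

Since $D<p$, Maschke's theorem lets us take the complements $G$ and $G'$ in \eqref{squarefree}, for the two given subspaces, to be stable under $\symm_D$. Dividing by $\one\otimes\FF^D$ gives decompositions
\[
K_J=\bigoplus_{I\subseteq J}P^{\otimes I}\otimes G_{J\setminus I}
=\bigoplus_{I'\subseteq J}Q^{\otimes I'}\otimes G'_{J\setminus I'},
\]
which are compatible with relabeling and with inserting further factors from $P$ or $Q$, respectively. Use the first in the left factor of $K_J\otimes K_J$ and the second in the right factor. Let $H_J$ be the sum of the terms with $I\cap I'=\varnothing$. Grouping all terms by $M=I\cap I'$ gives
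\[
K_{[d]}\otimes K_{[d]}=\bigoplus_{M\subseteq[d]}(P\otimes Q)^{\otimes M}\otimes H_{[d]\setminus M}.
\]
The group $\symm_d$ permutes these summands. Taking coinvariants and using \eqref{coinvariants}, we find that multiplication is an isomorphism
\[
\bigoplus_{j=0}^d\Sym^j(P\otimes Q)\otimes(H_{[d-j]})_{\symm_{d-j}}\xrightarrow{\ \sim\ }(R_n)_d
\]
for every $d\le D$. So $R_n$ agrees with a free module in these degrees.
\end{proof}

\begin{theorem}\label{hilbert}
There is an absolute constant $c>0$ with the following property. Let $q\ge n>m\ge1$ and $k=n-m$, and suppose that
\[
D<p\qquad\text{and}\qquad D\le\frac{c\,k^2}{n\log(2n/k)}.
\]
With probability at least $1-q^{-k/5}$, a uniformly random $A\in\FF_q^{m\times n}$ satisfies the following for every $v$ with distinct entries and every $b$.
\begin{enumerate}
\item The Hilbert series congruence \eqref{series} holds.
\item Every polynomial of degree $d$ which has a derivation of degree at most $D$ from $\PP(A,v,b)$ is a linear combination of monomial multiples of the inputs, each of degree at most $d$.
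\end{enumerate}
\end{theorem}

\begin{proof}
Since $D\ge1$, taking $c$ small ensures that $k\ge2e\sqrt n$ and $D\le k/40$. Apply Proposition~\ref{erasure} over $\FF_q$ with
\[
W=\FF_q^D,\qquad V=\FF_q^{m+1}\otimes W,\qquad\XX=\{(1,a)\otimes\mathrm{id}_W:a\in\FF_q^m\},\qquad n_0=n-\lfloor k/2\rfloor.
\]
A random element of $\XX^n$ corresponds to the random matrix $A$ with the row $\one$ adjoined on top.

To check the hypothesis, note that $n_0-(m+1)\ge k/3$. For small $c$, Proposition~\ref{example} gives an $(m+1)\times n_0$ matrix whose tuple is $D$-free. By openness there is such a matrix over $\overline\FF_q$ with no zero in its first row. Rescaling the columns amounts to an automorphism of $E_{n_0}(W)$, so we may take this row to be $\one$.

The product of the two dimension factors is at most $(m+1)D(1+nD)^{D-1}\le n^{2D}\le q^{k/20}$. With $j=\lfloor k/2\rfloor+1$, the binomial tail is at most
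\[
\binom njq^{-j}\le\Bigl(\frac{2en}{kq}\Bigr)^j\le q^{-j/2}\le q^{-k/4}.
\]
So with probability at least $1-q^{-k/5}$, the algebra $E_n(W)$ is $D$-free over $V$. Assume this holds, and let $P$ be the row space of $A$. Freeness in degree $1$ shows that $\one$ and the rows of $A$ are linearly independent. Moreover $\langle\one\rangle\oplus P$ is $D$-regular.

By Lemma~\ref{vector} and Proposition~\ref{transfer}, the ring $R_n$ is $D$-free over $P\otimes v$, which has basis $\ell_1,\dots,\ell_m$. As $D<p$, this proves (1).

For (2), apply Lemma~\ref{falls} on the locus of permutation matrices, with $f_r=\ell_r-b_r$. The given polynomial agrees on this locus with some $\sum_r(\ell_r-b_r)g_r$ in which $\deg g_r<d$. The difference has the required form by the remark after Theorem~\ref{rhoades}.
\end{proof}

In particular, up to degree $D$ a Gr\"obner computation finds no linear equation outside the span of the linear inputs. If $q\ge n$ is any prime and $q^m\le n!$, then $k=\Omega(n/\log n)$, so we may always take $D=n^{1-o(1)}$.

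\section{Degree and size of derivations}\label{size-section}

A derivation of high degree could still be sparse, and Theorem~\ref{hilbert} says little when $p$ is small. We deal with both points by restricting to a random set of block diagonal permutation matrices. Random restrictions are a standard way to remove large terms from a proof; see \cite{BP}.

\begin{defn}
A vector $v\in\FF_q^n$ is \emph{$B$-spread} if there are $\lfloor n/B\rfloor$ disjoint $B$-element subsets of $[n]$, on each of which the differences $v_j-v_{j'}$ span $\FF_q$ over $\FF_p$.
\end{defn}

If $q$ is prime, a vector with distinct entries is $B$-spread for every $B\ge2$.

\begin{theorem}\label{hardness}
For each $\eps>0$ there is $c>0$ with the following property. Let $q=p^s$, let $B\ge1/c$ be an integer, and suppose that
\[
1\le m\le(1-1/p-\eps)n\qquad\text{and}\qquad2\le D\le\frac{cn}{B\log B}.
\]
With probability at least $1-e^{-cn/B}$, a uniformly random $A\in\FF_q^{m\times n}$ satisfies the following for every $B$-spread $v$ and every $b$. Any derivation from $\PP(A,v,b)$ of a polynomial $(Xv)_i-\gamma$, where $i\in[n]$ and $\gamma\in\FF_q$, has degree greater than $D$ and size at least $\frac14\bigl(\frac n{2B}\bigr)^D$.
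\end{theorem}

\begin{proof}
We may assume that $s<B$, since otherwise no vector is $B$-spread. Put $L=\lfloor n/B\rfloor$; the hypotheses give $L\ge1/c$ for small $c$. Divide $[LB]$ into $L$ consecutive \emph{blocks} of size $B$. Let $Y\subseteq\FF_q^B$ be the space of vectors with coordinate sum zero, and put $h=\dim_{\FF_p}Y=s(B-1)$. Then $2\le h\le B^2$.

\emph{Step 1: the condition on $A$.} For $\tau\in\symm_n$, let $A_\beta$ be the $m\times B$ matrix formed by the columns of $A$ indexed by $\tau^{-1}(j)$, for $j$ in block $\beta$. Define
\[
\alpha_\tau:Y^L\to\FF_q^m,\qquad\alpha_\tau(y_1,\dots,y_L)=\sum_\beta A_\beta y_\beta.
\]
Call $\tau$ \emph{good} if $E_L(Y^*)$ is $D$-free over $(\FF_q^m)^*$ acting through $\alpha_\tau^*$.

For small $c$ we have $m\le(1-1/p-\eps/2)(B-1)L$ and $D\le6cL/\log(2h)$. So Theorem~\ref{blocks} applies with $\eps/2$, and each fixed $\tau$ is bad with probability at most $e^{-\eps^2L/16}$. By Markov's inequality, at least three quarters of all $\tau$ are good, except with probability at most $4e^{-\eps^2L/16}\le e^{-cn/B}$. Fix such a matrix $A$. This condition does not involve $v$ or $b$.

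\emph{Step 2: the restricted locus.} Let $v$ be $B$-spread. After reordering its entries and the columns of $X$, we may assume that the sets in the definition are our blocks. Let $v_\beta$ be the part of $v$ in block $\beta$.

Differences of rearrangements of $v_\beta$ lie in $Y$. They include every vector $(v_j-v_{j'})(e_a-e_{a'})$ with $j,j'$ in the block, so they span $Y$ over $\FF_p$. Choose $B\times B$ permutation matrices $\Pi_{\beta,0},\dots,\Pi_{\beta,h}$ such that the vectors $(\Pi_{\beta,a}-\Pi_{\beta,0})v_\beta$, for $1\le a\le h$, form an $\FF_p$-basis of $Y$.

Given $\tau$, each point of $Z=\{0,e_1,\dots,e_h\}^L$ selects one matrix $\Pi_{\beta,a}$ for each block, with $0$ selecting $\Pi_{\beta,0}$. Use it to match the rows $\tau^{-1}(j)$ to the columns $j$, for $j$ in block $\beta$. Match each remaining row $i'$ to column $\tau(i')$. This defines a permutation matrix $X$. Every entry of $X$ depends on at most one block, so it is an element of the space $F_1$ of $Z$. The permutation equations become zero.

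The chosen bases identify $R(Z)$, over $\FF_p$, with $E_L(Y^*)$. For $\lambda\in(\FF_q^m)^*$, the function $\lambda(AXv-b)$ is $\FF_p$-valued, lies in $F_1$, and has class $\alpha_\tau^*(\lambda)$. Let $f_1,\dots,f_{sm}$ be these functions for a basis of $(\FF_q^m)^*$. Now extend scalars to $\FF_q$. Each entry of $AXv-b$ is an $\FF_q$-linear combination of the $f_r$. Thus Lemma~\ref{falls} applies whenever $\tau$ is good.

\emph{Step 3: the target is not in $U_1$.} Since $LB\ge n/2$, at least a quarter of all $\tau$ are good and have $\tau(i)$ in some block $\beta$. Call these $\tau$ \emph{useful}.

For a useful $\tau$, the function $(Xv)_i-\gamma$ depends only on block $\beta$. It is nonconstant, because no coordinate vanishes identically on $Y$. Its class in $R(Z)_1$ is therefore nonzero and annihilates the $h\ge2$ variables of that block. On the other hand, write $V=(\FF_q^m)^*\otimes_{\FF_p}\FF_q$. By $2$-freeness, $R(Z)$ agrees with $T(V)\otimes G$ in degrees at most $2$, with $\dim G_0=1$. So the annihilator in $R(Z)_1$ of a nonzero $\lambda\in V$ lies in the span of $\lambda$. Hence $(Xv)_i-\gamma\notin U_1$.

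By Lemma~\ref{falls}(2), a derivation of $(Xv)_i-\gamma$ has degree greater than $D$. Moreover, for each useful $\tau$, some line of it becomes a function outside $F_{D-1}$.

\emph{Step 4: counting monomials.} A monomial involving fewer than $D$ rows depends on fewer than $D$ blocks, so it becomes an element of $F_{D-1}$. For each useful $\tau$, the derivation must therefore contain a monomial which involves at least $D$ rows and does not vanish identically on $Z$.

The variable $x_{i',j}$ vanishes on $Z$ unless $\tau(i')=j$ or $\tau(i')$ and $j$ lie in a common block. So a fixed monomial involving at least $D$ rows survives for a fraction at most
\[
\frac{B^D}{n(n-1)\cdots(n-D+1)}\le\Bigl(\frac{2B}n\Bigr)^D
\]
of all $\tau$. As at least a quarter of all $\tau$ are useful, the size bound follows.
\end{proof}

For example, let $q=2^s=n^{O(1)}$ and $B=s+1+\lceil2\log_2n\rceil$. A uniformly random $v$ fails the spanning condition on a given block with probability at most $2^{s-B+1}\le n^{-2}$. So for $m\le(\frac12-\eps)n$ and most $v$, we get degree $\Omega(n/(\log n\log\log n))$ and size $\exp(\Omega(n/\log\log n))$. Over prime fields the bounds have the right order.

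\begin{corollary}\label{prime}
Fix $\eps>0$. Let $q\ge n$ be prime and $1\le m\le(1-\eps)n$. With probability $1-e^{-\Omega(n)}$, a uniformly random $A$ satisfies the following for every $v$ with distinct entries and every $b$. Any derivation of a polynomial $(Xv)_i-\gamma$ from $\PP(A,v,b)$ has degree $\Omega(n)$ and size $n^{\Omega(n)}$. If the instance has a unique solution, then the least degree of a derivation of its reduced Gr\"obner basis is $\Theta(n)$, and the least size is $n^{\Theta(n)}$.
\end{corollary}

\begin{proof}
For large $n$ we have $1/q\le\eps/2$. The lower bounds follow from Theorem~\ref{hardness} with $\eps/2$ and a constant $B$.

Let $\Pi$ be the unique solution. The ideal of the system contains all $x_{i,j}^2-x_{i,j}$, so it is radical. Its reduced Gr\"obner basis consists of the polynomials $x_{i,j}-\Pi_{i,j}$, and $(Xv)_i-(\Pi v)_i$ is a linear combination of these.

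For the upper bound, note that $x_{i,j}-\Pi_{i,j}$ vanishes at the only common zero of the $\ell_r-b_r$ among permutation matrices. As a function on permutation matrices, it therefore equals $\sum_r(\ell_r-b_r)g_r$ for some functions $g_r$. By Theorem~\ref{rhoades} we may take $\deg g_r\le n-1$, and the difference then has a derivation of degree at most $n$. There are only $\binom{n^2+n}n=n^{O(n)}$ monomials of degree at most $n$.
\end{proof}

\section{Conclusion}\label{conclusion}

Our lower bounds concern derivations from $\PP(A,v,b)$, and do not rule out algorithms of other kinds. They are also asymptotic: the constants are too small to certify concrete parameter sets. Finding the sharp constants in Theorem~\ref{hilbert} and Corollary~\ref{prime} is the natural next problem. By Proposition~\ref{erasure}, a better example in Proposition~\ref{example} would carry over to random matrices.

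In small characteristic, we do not know whether the logarithmic losses or the restriction $m<(1-1/p)n$ are necessary. Over a non-prime field, the $p$th power of a linear equation reduces to another linear equation modulo the relations $x_{i,j}^2=x_{i,j}$. An analogue of \eqref{series} beyond degree $p$ should therefore take all Frobenius conjugates of the system into account.

\begin{thebibliography}{99}

\bibitem{ACFP} M. Albrecht, C. Cid, J.-C. Faug\`ere, and L. Perret, Algebraic algorithms for LWE, IACR ePrint 2014/1018.

\bibitem{AR} M. Alekhnovich and A. Razborov, Lower bounds for polynomial calculus: non-binomial case, \emph{Proc. Steklov Inst. Math.} 242 (2003), 18--35.

\bibitem{BFS} M. Bardet, J.-C. Faug\`ere, and B. Salvy, On the complexity of Gr\"obner basis computation of semi-regular overdetermined algebraic equations, \emph{ICPSS} 2004.

\bibitem{BP} P. Beame and T. Pitassi, Simplified and improved resolution lower bounds, \emph{FOCS} 1996.

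\bibitem{BO} P. Briaud and M. \O ygarden, A new algebraic approach to the regular syndrome decoding problem and implications for PCG constructions, \emph{EUROCRYPT} 2023, 391--422.

\bibitem{CEI} M. Clegg, J. Edmonds, and R. Impagliazzo, Using the Groebner basis algorithm to find proofs of unsatisfiability, \emph{STOC} 1996.

\bibitem{DGRR} G. D'Alconzo, A. Gangemi, L. Romano, and G. Romeo, Rethinking r-PKP: a new formulation for the relaxed permuted kernel problem, IACR ePrint 2026/631.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, \emph{SIAM J. Comput.} 42 (2013), 2305--2328.

\bibitem{IPS} R. Impagliazzo, P. Pudl\'ak, and J. Sgall, Lower bounds for the polynomial calculus and the Gr\"obner basis algorithm, \emph{Comput. Complexity} 8 (1999), 127--144.

\bibitem{KMOSW} R. Kothari, T. Metger, R. O'Donnell, N. Shutty, and K. Wu, Exponential quantum speedup for $\FF_3^n$-Subset-Sum? Or, rigorous classical algorithms for Binary-Error LWE, arXiv:2609.40321.

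\bibitem{Part} F. Part, Lower bounds for subset sum in resolution with modular counting, arXiv:2202.08214.

\bibitem{Razborov} A. Razborov, Lower bounds for the polynomial calculus, \emph{Comput. Complexity} 7 (1998), 291--324.

\bibitem{Rhoades} B. Rhoades, Increasing subsequences, matrix loci, and Viennot shadows, arXiv:2306.08718.

\bibitem{Shamir} A. Shamir, An efficient identification scheme based on permuted kernels, \emph{CRYPTO} 1989.

\bibitem{Yu} Y. Yu, The permanent rank of a matrix (part three): note on the additive basis conjecture, arXiv:2510.01300.

\end{thebibliography}

\end{document}
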